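\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Symbolic powers of squarefree monomial ideals]{The regularity and depth functions of symbolic powers of squarefree monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a squarefree monomial ideal, and let $\deg(I)$ be the largest degree of its minimal generators. We determine all functions of the form $k\mapsto\reg(I^{(k)})-k\deg(I)$. In particular, the exponents $k$ for which $I^{(k)}$ has a linear resolution can form any eventually periodic set, even when $I^k$ has a linear resolution for all $k\geq2$. We also determine, up to an additive constant, all functions of the form $k\mapsto\depth(S/I^{(k)})$. In the opposite direction, we show that a linear presentation of $I$ forces a linear resolution of $I^{(k)}$ for all $k\geq2$, provided that each generator of $I$ selects one variable from each of a family of disjoint pairs. Finally, we prove that $\reg(I^{(k)})$ can decrease infinitely often for an unmixed ideal of height three.
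\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A basic problem about the powers of a homogeneous ideal $I$ is to understand how their minimal free resolutions depend on the exponent. Cutkosky, Herzog and Trung \cite{cht} and Kodiyalam \cite{k} proved that the regularity $\reg(I^k)$ is linear for large $k$. Small exponents are less predictable. Examples of Terai, Sturmfels and Conca show that a linear resolution can be lost in passing to a power (see \cite{c}).

We are concerned with the symbolic powers $I^{(k)}$ of squarefree monomial ideals. For the cover ideal $J(G)$ of a graph without isolated vertices, Seyed Fakhari \cite{s} showed that they are very rigid. If $J(G)^{(k)}$ has a linear presentation for one $k\geq2$, then $G$ is a Cohen--Macaulay very well-covered graph, and all symbolic powers have linear resolutions \cite[Theorem 3.4]{s}. Also, $\reg(J(G)^{(k)})$ never decreases \cite[Theorem 4.1]{s}. Edge ideals are rigid as well. Minh's conjecture, recently proved by Chen and Hu \cite{ch} and by Dupont Garc\'ia and Mart\'inez-Bernal \cite{dm}, says that they satisfy $\reg(I^{(k)})=\reg(I^k)$.

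Much less is known for an arbitrary squarefree monomial ideal. By work of Herzog, Hibi and Trung \cite{hht}, the function $\reg(I^{(k)})$ is eventually quasi-linear. Dung, Hien, Nguyen and Trung \cite{dhnt} computed its slope, and they answered a question of Minh and Trung by finding examples in which it has period two. Further restrictions on this function appear in \cite{mn,s2}. This leaves the following question, in which $\deg(I)$ is the largest degree of a minimal generator of $I$.

\begin{ques}\label{q}
Let $I$ range over the squarefree monomial ideals in polynomial rings $S$. Which functions occur as $\reg(I^{(k)})-k\deg(I)$, and which occur as $\depth(S/I^{(k)})$? For which sets of exponents can $I^{(k)}$ have a linear resolution?
\end{ques}

Problems of this type were solved for the depth of ordinary powers by H\`a, Nguyen, Trung and Trung \cite{hntt}, and for the depth of symbolic powers by Nguyen and Trung \cite{nt}, in both cases by means of ideals which are not squarefree. Hoa, Nguyen and Trung \cite{hnt} studied the regularity of ordinary powers in standard graded algebras from the same point of view.

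Our main result, Theorem \ref{main}, answers Question \ref{q} completely for the regularity. It states that a function $f:\Z_{>0}\to\Z$ satisfies
$$\reg(I^{(k)})=k\deg(I)+f(k)\qquad\text{for all }k\geq1$$
for some squarefree monomial ideal $I$ if and only if $f\geq0$ and there is a rational number $\rho\geq0$ such that $f(k)-\rho k$ is eventually periodic and is nonnegative on the multiples of some positive integer. The number $\deg(I)$ is not prescribed. The ideal can always be chosen so that $I^k$ has a linear resolution for every $k\geq2$, in sharp contrast with Minh's conjecture. It follows that the sets in the last part of Question \ref{q} are exactly the eventually periodic sets (Corollary \ref{sets}).

We also locate the point where the rigidity found in \cite{s} ends. If infinitely many symbolic powers of $I$ have a linear presentation, then the variables split into blocks such that every generator contains exactly one variable from each block (Proposition \ref{blocks}). When the blocks have at most two elements, a linear presentation of one symbolic power gives a linear resolution of $I^{(k)}$ for all $k\geq2$, whatever the heights of the other minimal primes are (Theorem \ref{cube}). Blocks with at most three elements already produce every eventually periodic set.

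Our next result concerns the depth. Monta\~no and N\'u\~nez-Betancourt \cite{mn} and Nguyen and Trung \cite{nt} proved that
\[
\depth(S/I^{(\lceil k/t\rceil)})\geq\depth(S/I^{(k)})\qquad\text{for all }k,t\geq1.\tag{$\dagger$}\label{dag}
\]
It is also shown in \cite{nt} that no other pair of exponents can be compared in general. We prove in Theorem \ref{depth} that, up to an additive constant, every bounded function obeying \eqref{dag} is the symbolic depth function of a squarefree monomial ideal. The constant cannot be omitted (Remark \ref{const}).

Lastly, Theorem \ref{three} shows that \cite[Theorem 4.1]{s} does not extend to unmixed ideals of height three. For these, both $\reg(I^{(k)})$ and $\deg(I^{(k)})$ can drop infinitely often, by an arbitrarily large amount.

\section{Preliminaries}\label{sec2}

We collect here our notation and the known results that we use.

Throughout, $\K$ is an arbitrary field, $\N=\{0,1,\ldots\}$ and $t_+=\max\{t,0\}$. Let $V$ be a finite set of variables and $S=\K[V]$. For $a\in\mathbb R^V$ and $E\subseteq V$, put $a(E)=\sum_{x\in E}a_x$ and $|a|=a(V)$. The monomial with exponent $a\in\N^V$ is $x^a$, and $P_E$ is the ideal generated by $E$. The all-ones vector is $\one$.

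The set of minimal monomial generators of a monomial ideal $M$ is $G(M)$. The unit ideal has regularity and projective dimension $0$, and both are $-\infty$ for the zero ideal. We call $M$ {\it $d$-linear} if it is zero, or it is generated in degree $d$ and has a linear resolution. Suppose that $M$ is generated in degree $d$, and call two elements of $G(M)$ {\it adjacent} if their least common multiple has degree $d+1$. Then $M$ has a linear presentation if and only if any $g,g'\in G(M)$ are joined by a path of generators dividing $\lcm(g,g')$ (see \cite{bhz}). An ideal with a linear presentation is always understood to be generated in a single degree.

Squarefree monomial ideals are assumed to be nonzero and proper. If $I=\bigcap_{E\in\mathcal H}P_E$, where redundant terms are allowed, then
$$I^{(k)}=\bigcap_{E\in\mathcal H}P_E^k$$
by \cite[Proposition 1.4.4]{hh}. Thus $x^a\in I^{(k)}$ if and only if $a$ is a {\it $k$-cover} of $\mathcal H$, that is, $a(E)\geq k$ for all $E\in\mathcal H$. If $g\in G(I)$, then each variable of $g$ lies in a set $E\in\mathcal H$ containing no other variable of $g$. Hence
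\begin{equation}\label{power}
g^k\in G(I^{(k)})\qquad\text{for all }g\in G(I).
\end{equation}
The {\it symbolic polyhedron} of $I$ is
$$SP(I)=\{a\in\mathbb R_{\geq0}^V\mid a(E)\geq1\text{ for all }E\in\mathcal H\}.$$
Let $\delta(I)$ be the maximum of $|a|$ over its vertices. The function $\reg(I^{(k)})$ is eventually quasi-linear, and $\reg(I^{(k)})/k$ tends to $\delta(I)$. We record this as follows.

\begin{prop}[\cite{dhnt,hht}]\label{quasi}
For every squarefree monomial ideal $I$, the function $\reg(I^{(k)})-\delta(I)k$ is eventually periodic.
\end{prop}

If $I$ and $J$ are nonzero monomial ideals in disjoint sets of variables, then $IJ=I\cap J\cong I\otimes_\K J$. So $\reg$, $\pd$ and $\deg$ are additive on such products. In the squarefree case we also have $(IJ)^{(k)}=I^{(k)}J^{(k)}$. Following the strategy of \cite{hntt}, we use this to assemble a given function from simple ones.

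Hochster's depth formula \cite{ho} says that a proper monomial ideal $M$ satisfies
\begin{equation}\label{hoch}
\depth(S/M)=\min\big\{\depth(S/\sqrt{M:\mu})\mid\mu\notin M\text{ is a monomial}\big\}.
\end{equation}
In particular, $\depth(S/M)\leq\depth(S/(M:\mu))$ for every monomial $\mu\notin M$.

We shall also need an elementary rounding lemma.

\begin{lem}\label{deal}
Let $X=X_1\sqcup\cdots\sqcup X_r$, $k\geq1$ and $c\in\{0,\ldots,k\}^X$. Then $c=c_1+\cdots+c_k$ with $c_l\in\{0,1\}^X$, in such a way that for each $F\in\{X,X_1,\ldots,X_r\}$ the numbers $c_1(F),\ldots,c_k(F)$ differ by at most one.
\end{lem}

\begin{proof}
List the elements of $X_1$, then those of $X_2$, and so on, writing each $x$ exactly $c_x$ times in a row. Let $c_l$ record the entries whose position is congruent to $l$ modulo $k$.
\end{proof}

\section{Linear presentations and linear resolutions}\label{sec3}

This section extends the rigidity of cover ideals to a larger class of ideals, and prepares the ideals used in Section \ref{sec4}. We begin with the analogue of the very well-covered condition in \cite[Lemma 3.2]{s}.

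\begin{prop}\label{blocks}
Let $I$ be a squarefree monomial ideal such that $I^{(k)}$ has a linear presentation for infinitely many $k$. Then $I$ has minimal primes $P_{V_1},\ldots,P_{V_d}$, with $V_1,\ldots,V_d$ pairwise disjoint, such that every element of $G(I)$ is a product of $d$ variables, one from each $V_i$.
\end{prop}

\begin{proof}
By \eqref{power}, $I$ is generated in a single degree $d$, and $I^{(k)}$ is generated in degree $kd$ for infinitely many $k$. If $a\in SP(I)$ had $|a|<d$, then rounding up $ka$ would give an element of $I^{(k)}$ of degree less than $kd$ for all large $k$. So the minimum of $|a|$ on $SP(I)$ is $d$. By linear programming duality, there are numbers $\lambda_E\geq0$, indexed by the minimal primes $P_E$ of $I$, with $\sum_E\lambda_E=d$ and $\sum_{E\ni x}\lambda_E\leq1$ for every variable $x$. Call $E$ good if $\lambda_E>0$. If $x^a\in I^{(k)}$ has degree $kd$, then
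$$kd\leq\sum_E\lambda_Ea(E)\leq|a|=kd.$$
Hence $a(E)=k$ for every good $E$, and every variable dividing $x^a$ lies in a good set. In particular, each element of $G(I)$ contains exactly one variable of each good set. It remains to show that good sets are disjoint.

Suppose that two distinct good sets $E,E'$ meet. Fix $k$ such that $I^{(k)}$ has a linear presentation. If $g$ and $gx/y$ are adjacent generators of $I^{(k)}$, then $x$ and $y$ lie in the same good sets. Therefore, all generators of $I^{(k)}$ have the same degree in the variables of $E\cap E'$. Choose $g,g'\in G(I)$ divisible by a variable of $E\cap E'$ and of $E\setminus E'$, respectively. This degree is $k$ for $g^k$ and $0$ for $g'^k$, which contradicts \eqref{power}.
\end{proof}

The next lemma is our tool for proving linearity.

\begin{lem}\label{chain}
Let $A_0,\ldots,A_n$ be monomial ideals not involving the variables $u,v$, such that $A_i\cap A_l\subseteq A_j$ whenever $i<j<l$. If all $A_j$ and all $A_j\cap A_{j+1}$ are $p$-linear, then $\sum_ju^jv^{n-j}A_j$ is $(p+n)$-linear.
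\end{lem}

\begin{proof}
Put $M_j=\sum_{i\leq j}u^iv^{n-i}A_i$. Then
$$M_j\cap u^{j+1}v^{n-j-1}A_{j+1}=\sum_{i\leq j}u^{j+1}v^{n-i}(A_i\cap A_{j+1})=u^{j+1}v^{n-j}(A_j\cap A_{j+1}).$$
This ideal has regularity at most $p+n+1$. The Mayer--Vietoris sequence and induction on $j$ give $\reg(M_j)\leq p+n$.
\end{proof}

Let $V=V_1\sqcup\cdots\sqcup V_d$, where $V_i=\{u_i,v_i\}$. We call $I\subseteq\K[V]$ {\it cubical} if each of its minimal generators is a product of one variable from each $V_i$. Cover ideals of very well-covered graphs are cubical. Cubical ideals correspond to the cuboids of \cite{acgl}, and Chau \cite{chau} studied when such an ideal itself has a linear resolution. The claim in the following proof was suggested by Lawrence's theory of lopsided sets \cite{l}.

\begin{thm}\label{cube}
For a cubical ideal $I$, the following are equivalent.
\begin{itemize}
\item[(i)] $I$ has a linear presentation.
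\item[(ii)] $I^{(k)}$ has a linear presentation for some $k\geq1$.
\item[(iii)] $I^{(k)}$ has a linear resolution for every $k\geq2$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (iii) implies (ii). Suppose that (i) fails. Choose $g,g'\in G(I)$ which are not joined by a path of generators dividing $\lcm(g,g')$, with $\deg\lcm(g,g')$ minimal. Since $I$ is cubical, a third generator dividing $\lcm(g,g')$ would have a smaller least common multiple with each of $g,g'$, and would be joined to both. So there is none. Write $g=wh$ and $g'=wh'$, where $h,h'$ are coprime of degree at least two. Setting the variables outside $gg'$ equal to zero turns $I^{(k)}$ into $(g,g')^{(k)}=w^k(h,h')^k$. No two generators of this ideal are adjacent, so (ii) fails.

Now assume (i), and fix $k\geq2$. Let $\mathcal E$ consist of all sets $E\subseteq V$ such that $I\subseteq P_E$ and $E$ contains no $V_i$. Then $I^{(k)}=\bigcap_iP_{V_i}^k\cap\bigcap_{E\in\mathcal E}P_E^k$. Call $a\in\N^V$ {\it admissible} if $a(E)\geq k$ for all $E\in\mathcal E$ and $a(V_i)\geq k-1$ for all $i$.

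\medskip
{\bf Claim.} If $a$ is admissible and $a(V_j)>k$, then one of $a_{u_j},a_{v_j}$ can be lowered by one without losing admissibility.

\medskip
This is clear if one of the two entries is zero, as the other then exceeds $k$. Suppose that both are positive and the claim fails. Then there are $E,E'\in\mathcal E$ with $u_j\in E$, $v_j\in E'$ and $a(E)=a(E')=k$. The set $F=(E\cup E')\setminus V_j$ satisfies $a(F)\leq k-1$. Each generator of $I$ omits $u_j$ or $v_j$, so $I\subseteq P_F$. Since $a$ is admissible, $F\notin\mathcal E$. Thus $F$ contains some $V_i$, say with $u_i\in E$ and $v_i\in E'$. It follows that $a(V_i)=k-1$ and that $a$ vanishes on $D=F\setminus V_i$. As $k\geq2$, the set $D$ contains no $V_l$.

A generator of $I$ which avoids $D$ meets both $E$ and $E'$, so it is divisible by $u_jv_i$ or by $v_ju_i$. Generators of these two kinds are never adjacent. By (i), at most one kind occurs. Hence $I\subseteq P_{D\cup\{z\}}$ for some $z\in V_i$. Then $D\cup\{z\}\in\mathcal E$ and $a(D\cup\{z\})\leq k-1$. This contradiction proves the claim.

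\medskip
Let $0\leq j\leq d$, and let $b\in\N^{V_{j+1}\cup\cdots\cup V_d}$ satisfy $b(V_i)\in\{k-1,k\}$ for all $i>j$. Let $A(b)\subseteq\K[V_1\cup\cdots\cup V_j]$ be the ideal spanned by the monomials $x^a$ such that $(a,b)$ is admissible and $a(V_i)\geq k$ for all $i\leq j$. We show by induction on $j$ that $A(b)$ is $jk$-linear. The case $j=0$ is trivial, and the case $j=d$ is (iii).

Let $j\geq1$. By the claim, the minimal generators of $A(b)$ have degree $k$ in $V_j$. So
$$A(b)=\sum_{l=0}^ku_j^lv_j^{k-l}A_l,\qquad\text{where }A_l=A((l,k-l),b).$$
Every $E\in\mathcal E$ contains at most one of $u_j,v_j$. This gives $A_l\cap A_{l''}\subseteq A_{l'}$ for $l<l'<l''$, and $A_l\cap A_{l+1}=A((l,k-l-1),b)$. Lemma \ref{chain} completes the induction.
\end{proof}

Unlike the situation for cover ideals, the exponent $k=1$ cannot be included in (iii). This exception drives the constructions of the next section, so we examine it closely. For $\gamma\in\N^n$ and $p,p'\in\Z$, define an ideal of $\K[u_1,v_1,\ldots,u_n,v_n]$ by
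$$B(\gamma;p,p')=\big(u^av^{\gamma-a}\mid0\leq a\leq\gamma,\ p\leq|a|\leq p'\big).$$

\begin{lem}\label{slab}
If $p'-p\geq n-1$, then $B(\gamma;p,p')$ is $|\gamma|$-linear.
\end{lem}

\begin{proof}
This is clear for $n\leq1$. For $n\geq2$, write $\gamma=(\gamma',\gamma_n)$. The ideal equals $\sum_lu_n^lv_n^{\gamma_n-l}A_l$, where $A_l=B(\gamma';p-l,p'-l)$. For a monomial $\mu$, the numbers $|a|$ with $u^av^{\gamma'-a}\mid\mu$ form an interval of integers, and $\mu\in A_l$ if and only if this interval meets $[p-l,p'-l]$. Hence $A_i\cap A_l\subseteq A_j$ for $i<j<l$, and $A_l\cap A_{l+1}=B(\gamma';p-l,p'-l-1)$. Now use Lemma \ref{chain} and induction on $n$.
\end{proof}

\begin{lem}\label{hex}
Let $H=B((1,1,1);1,2)$. Then $\reg(H)=4$, while $H^k$ and $H^{(k)}$ are $3k$-linear for every $k\geq2$.
\end{lem}

\begin{proof}
The ideal $Q=\prod_{j=1}^3(u_j,v_j)$ is $3$-linear, and
$$Q/H\cong\K[u_1,u_2,u_3](-3)\oplus\K[v_1,v_2,v_3](-3).$$
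So $\reg(H)\leq4$. As $\beta_{3,6}(Q/H)=2$ and $\beta_{3,6}(Q)=1$, we have $\beta_{2,6}(H)\neq0$, and equality holds. The generators of $H$ form a hexagon under adjacency, and a shortest path between two of them consists of divisors of their least common multiple. Hence Theorem \ref{cube} applies to $H$. Finally, $H^k=B((k,k,k);k,2k)$ by Lemma \ref{deal}, and Lemma \ref{slab} applies to this ideal.
\end{proof}

\section{Regularity functions of symbolic powers}\label{sec4}

In this section we prove our main theorem. The first step is a construction whose regularity is a maximum over the solutions of a system of linear inequalities.

\begin{lem}\label{shift}
Let $M$ be a monomial ideal of $\K[U\sqcup\{w\}\sqcup Z]$ whose minimal generators all have degree $n$ in $U\cup\{w\}$. Assume that $gu/w\in M$ for all $u\in U$ and all $g\in G(M)$ divisible by $w$. Put $M'=M\cap\K[U\cup Z]$. For $b\in\N^U$ with $|b|<n$, put $M_b=(M:u^bw^{n-|b|})\cap\K[Z]$. Then
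\begin{align*}
\reg(M)&=\max\big\{\reg(M'),\ n+\max_b\reg(M_b)\big\},\\
\pd(M)&=\max\big\{\pd(M'),\ |U|+\max_b\pd(M_b)\big\}.
\end{align*}
\end{lem}

\begin{proof}
Let $\mu\in M$ be a monomial divisible by $w$. If its degree in $U\cup\{w\}$ is $n$, then $\mu\notin wM$. Suppose that this degree exceeds $n$, and let $g\in G(M)$ divide $\mu$. Either $g$ divides $\mu/w$, or $w\mid g$ and $gu/w$ divides $\mu/w$ for some $u\in U$. In both cases $\mu\in wM$. Therefore, as graded $\K[U\cup Z]$-modules,
$$M/wM\cong M'\oplus\bigoplus_bM_b(-n),$$
where $U$ annihilates each $M_b$. Since $w$ is regular on $M$, the Betti numbers of $M$ are those of $M/wM$ over $\K[U\cup Z]$. Over this ring, $M_b$ is minimally resolved by the tensor product of its minimal resolution over $\K[Z]$ with the Koszul complex on $U$. Both formulas follow.
\end{proof}

Let $L$ be a squarefree monomial ideal of $\K[X\sqcup Z]$. Introduce a new variable $y_x$ for each $x\in X$, and in the enlarged ring $S$ put
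$$W(L)=LS\cap\bigcap_{x\in X}(x,y_x).$$
For cover ideals this is the familiar operation of attaching whiskers, which also underlies the examples in \cite{dhnt}. For a monomial ideal $A\subseteq\K[X\cup Z]$ and $c\in\N^X$, we call $A_c=(A:x^c)\cap\K[Z]$ the {\it fiber} of $A$ at $c$. Fibers increase with $c$. If $c\in\{0,\ldots,k\}^X$, then any $k$ vectors of $\{0,1\}^X$ with sum at most $c$ can be enlarged to have sum $c$. Hence, for such $c$,
\begin{equation}\label{ord}
(L^k)_c=\sum L_{c_1}\cdots L_{c_k},
\end{equation}
where the sum is over all decompositions $c=c_1+\cdots+c_k$ with $c_l\in\{0,1\}^X$.

\begin{prop}\label{whisker}
Let $(M,A)$ be either $(W(L)^{(k)},L^{(k)})$ or $(W(L)^k,L^k)$. Then, with $c$ ranging over $\{0,\ldots,k\}^X$, we have $M=\sum_cx^cy^{k\one-c}A_cS$ and
\begin{align*}
\reg(M)&=k|X|+\max_c\reg(A_c),\\
\pd(M)&=\max_c\big(\pd(A_c)+|\{x\in X\mid c_x<k\}|\big).
\end{align*}
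\end{prop}

\begin{proof}
We have $W(L)^{(k)}=L^{(k)}S\cap\bigcap_x(x,y_x)^k$, and this ideal contains the stated sum. Conversely, suppose that it contains $x^ay^b\mu$, where $\mu\in\K[Z]$ is a monomial. Put $c_x=\min\{a_x,k\}$. Then $\mu\in(L^{(k)})_c$ and $b\geq k\one-c$. This proves the first assertion for symbolic powers. For ordinary powers, it follows from the case $k=1$ and \eqref{ord}.

For a fixed $x\in X$, we can now write $M=\sum_{j=0}^kx^jy_x^{k-j}M_j$. Here $M_0\subseteq\cdots\subseteq M_k$ are sums of the same form in the remaining variables. Apply Lemma \ref{shift} with $U=\{x\}$ and $w=y_x$, noting that $M'$ is generated by $x^kM_k$. The formulas follow by induction on $|X|$.
\end{proof}

Next we describe a family of fibers with exactly one nonlinear member. Let $Z=\{u_j,v_j,w_j\mid j=1,2,3\}$ and $\gamma\in\N^3$. Let $\mathcal K$ be a nonempty set of triples $(\alpha,\beta,t)\in\N^3$ with $\max\{\alpha,\beta\}\leq t\leq\min_j\gamma_j$. Let $N(\gamma,\mathcal K)\subseteq\K[Z]$ be generated by the monomials $u^av^bw^e$ such that $a+b+e=\gamma$ and, for some $(\alpha,\beta,t)\in\mathcal K$,
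\begin{equation}\label{cond}
|a|\geq\alpha,\qquad|b|\geq\beta,\qquad a_j+b_j\geq t\quad(j=1,2,3).
\end{equation}
This ideal is nonzero, since it contains $u_1^{\gamma_1}v_2^{\gamma_2}u_3^{\gamma_3}$.

\begin{lem}\label{detect}
If $\gamma=(1,1,1)$ and $\mathcal K=\{(1,1,1)\}$, then $N(\gamma,\mathcal K)$ has regularity $|\gamma|+1$. In all other cases it is $|\gamma|$-linear.
\end{lem}

\begin{proof}
In the first case the ideal is $H$, and Lemma \ref{hex} applies. Assume that we are not in this case. Condition \eqref{cond} is preserved when a factor $w_j$ is replaced by $u_j$ or $v_j$. So we may apply Lemma \ref{shift} successively with $U=\{u_j,v_j\}$ and $w=w_j$, for $j=1,2,3$. This reduces the assertion to the following statement.

Let $T\subseteq\{1,2,3\}$, and fix $a_j,b_j$ with $a_j+b_j<\gamma_j$ for each $j\notin T$. Let $N'$ be generated by the monomials $\prod_{j\in T}u_j^{a_j}v_j^{b_j}$ such that $a_j+b_j=\gamma_j$ for $j\in T$, and \eqref{cond} holds for some triple in $\mathcal K$. Then $N'$ is $\gamma(T)$-linear.

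To prove this, assume that $N'\neq0$. The vector $s=a+b$ is fixed. Put $\tau=\min_js_j$. The condition on $a$ says that $|a|\in[\alpha,|s|-\beta]$ for some $(\alpha,\beta,t)\in\mathcal K$ with $t\leq\tau$. All these intervals contain $[\tau,|s|-\tau]$, so their union is an interval $[\alpha_0,|s|-\beta_0]$ with $\alpha_0,\beta_0\leq\tau$. If $\tau=0$, then $N'=\prod_{j\in T}(u_j,v_j)^{\gamma_j}$, and we are done. Otherwise,
$$|s|-\alpha_0-\beta_0\geq|s|-2\tau\geq\tau\geq1.$$
Lemma \ref{slab} applies to $N'$ unless $|T|=3$ and all these inequalities are equalities. In that event $\gamma=s=(1,1,1)$ and $\alpha_0=\beta_0=1$. This forces $\mathcal K=\{(1,1,1)\}$, which we have excluded.
\end{proof}

We now arrange that the exceptional fiber occurs exactly along a given arithmetic progression, possibly consisting of one term.

\begin{prop}\label{prog}
Let $m\geq2$, $q\geq0$ and $\Lambda=\{m+qs\mid s\in\N\}$. There are a squarefree monomial ideal $I$ and an integer $d$ such that, for every $k\geq1$, the ideal $I^k$ is $kd$-linear, the ideal $I^{(k)}$ is generated in degree $kd$, and
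$$\reg(I^{(k)})=\begin{cases}kd+1&\text{if }k\in\Lambda,\\kd&\text{if }k\notin\Lambda.\end{cases}$$
\end{prop}

\begin{proof}
Let $X=C\sqcup C'\sqcup\{x_1,x_2,x_3\}$, where $C=C_1\sqcup C_2$, $C'=C_1'\sqcup C_2'$, $|C_1|=|C_1'|=m-1$ and $|C_2|=|C_2'|=q$. Let $\mathcal H$ consist of the following subsets of $X$:
\begin{itemize}
\item[(a)] $C\cup\{x_j\}$ and $C'\cup\{x_j\}$, for $j=1,2,3$;
\item[(b)] $C'\cup\{x\}$, for $x\in C_1$;
\item[(c)] $(C'\setminus\{x'\})\cup\{x_1,x_2\}$, for $x'\in C_1'$;
\item[(d)] $(C'\setminus\{x'\})\cup\{x,x_1\}$, for $x\in C_2$ and $x'\in C_2'$.
\end{itemize}
With $Z$ as above, let $L$ be the intersection of the primes $P_E$ for $E\in\mathcal H$, the primes
$$(u_j,v_j,w_j),\quad(x_j,w_j),\quad P_C+(u_j,v_j),\quad P_{C'}+(u_j,v_j)\qquad(j=1,2,3),$$
and the two primes $P_C+(u_1,u_2,u_3)$ and $P_{C'}+(v_1,v_2,v_3)$. Put $I=W(L)$ and $d=|X|+3$. For $c\in\{0,\ldots,k\}^X$, write $\gamma=(c_{x_1},c_{x_2},c_{x_3})$.

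\medskip
{\bf Step 1.} We compute the fibers of $L^{(k)}$. The fiber at $c$ is zero unless $c$ is a $k$-cover of $\mathcal H$. Assume that it is one, and put
$$\alpha=(k-c(C))_+,\qquad\beta=(k-c(C'))_+,\qquad t=\max\{\alpha,\beta\}.$$
By (a), we have $t\leq\min_j\gamma_j$. The fiber is $w^{k\one-\gamma}N$, where $N$ is spanned by the monomials $u^av^bw^e$ satisfying \eqref{cond} and $a+b+e\geq\gamma$.

Suppose that a minimal generator of $N$ has $a_j+b_j+e_j>\gamma_j$. Then $e_j=0$ and $a_j+b_j>t$. If $a_j=0$, then $b_j>t\geq\beta$, and we could divide by $v_j$. So $a_j>0$, and likewise $b_j>0$. Minimality now gives $|a|=\alpha$ and $|b|=\beta$, which is impossible as $|a|+|b|>3t$. We conclude that
\begin{equation}\label{fiber}
(L^{(k)})_c=w^{k\one-\gamma}N(\gamma,\{(\alpha,\beta,t)\}).
\end{equation}
By Proposition \ref{whisker} and Lemma \ref{detect}, $I^{(k)}$ is generated in degree $kd$. Its regularity is $kd+1$ if $\mathcal H$ has a $k$-cover $c$ with
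\begin{equation}\label{special}
c(C)=c(C')=k-1,\qquad c_{x_1}=c_{x_2}=c_{x_3}=1,
\end{equation}
and it is $kd$ otherwise.

\medskip
{\bf Step 2.} We show that such a cover exists if and only if $k\in\Lambda$. Under \eqref{special}, the inequalities for the sets in (a) hold. Those for (b), (c) and (d) read $c_x\geq1$, $c_{x'}\leq1$ and $c_x\geq c_{x'}$, respectively. Suppose that they hold. Let $s$ be the least entry of $c$ on $C_2$, with $s=0$ if $q=0$. Then
$$k-1=c(C)\geq m-1+qs\geq c(C')=k-1,$$
so $k=m+qs$. Conversely, if $k=m+qs$, take $c$ equal to $s$ on $C_2\cup C_2'$ and to $1$ elsewhere.

\medskip
{\bf Step 3.} We treat the ordinary powers. Let $c=c_1+\cdots+c_k$ give a nonzero term in \eqref{ord}, so that each $c_l$ is a $1$-cover of $\mathcal H$. By (b), no $c_l$ vanishes on both $C$ and $C'$. In this step, let $\alpha$ and $\beta$ be the numbers of vectors $c_l$ which vanish on $C$ and on $C'$, and let $t=\alpha+\beta$. By (a), these $t$ vectors equal $1$ at $x_1,x_2,x_3$. Formula \eqref{fiber} with $k=1$ shows that $L_{c_1}\cdots L_{c_k}=w^{k\one-\gamma}R$, where
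$$R=B(\one;1,3)^\alpha\,B(\one;0,2)^\beta\prod_{j=1}^3(u_j,v_j,w_j)^{\gamma_j-t}.$$

We claim that $R=N(\gamma,\{(\alpha,\beta,t)\})$. The inclusion $\subseteq$ and the case $t=0$ are clear. Let $t\geq1$, and let $u^av^bw^e$ be a generator of the right-hand side. Consider its divisors $u^{a'}v^{b'}$ with $a'+b'=t\one$. The values $|a'|$ fill an interval of integers with right end $\sum_j\min\{a_j,t\}\geq\alpha$ and left end $3t-\sum_j\min\{b_j,t\}\leq3t-\beta$. So we can choose $\alpha\leq|a'|\leq3t-\beta$. By Lemma \ref{deal}, $u^{a'}v^{b'}$ is a product of $t$ generators of $\prod_j(u_j,v_j)$, of which $(t-|a'|)_+\leq\beta$ equal $v_1v_2v_3$ and $(|a'|-2t)_+\leq\alpha$ equal $u_1u_2u_3$. Hence it lies in $B(\one;1,3)^\alpha B(\one;0,2)^\beta$, and the claim follows.

Thus every nonzero fiber $(L^k)_c$ equals $w^{k\one-\gamma}N(\gamma,\mathcal K)$, where $\mathcal K$ consists of triples of the form $(\alpha,\beta,\alpha+\beta)$. None of these is $(1,1,1)$. By Lemma \ref{detect} and Proposition \ref{whisker}, $I^k$ is $kd$-linear.
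\end{proof}

To obtain unbounded functions, we need ideals whose symbolic regularity grows slightly faster than $k\deg(I)$, but stays far below its linear trend outside one residue class.

\begin{prop}\label{slope}
Let $r\geq3$, and put
$$f_r(k)=\big((r-1)k-(r^2-r-1)\lceil k/r\rceil\big)_+.$$
There is a squarefree monomial ideal $I$ such that, for all $k\geq1$, the ideal $I^k$ is $kr^2$-linear and $\reg(I^{(k)})=kr^2+f_r(k)$.
\end{prop}

\begin{proof}
Let $X=C_0\sqcup\cdots\sqcup C_r$ with $|C_i|=r-1$, so that $|X|=r^2-1$. Let $Z=\{z_0,\ldots,z_r\}$, and let $\mathcal H$ consist of all $r$-subsets of $X$. Put $I=W(L)$, where
$$L=P_Z\cap\bigcap_{E\in\mathcal H}P_E\cap\bigcap_{i=0}^r\big(P_{C_i}+(z_i)\big).$$
Let $c\in\{0,\ldots,k\}^X$ be a $k$-cover of $\mathcal H$, and put $\alpha_i=(k-c(C_i))_+$. Then $(L^{(k)})_c=z^\alpha P_Z^{(k-|\alpha|)_+}$, which has regularity $k+(|\alpha|-k)_+$. The other fibers are zero. We show that the maximum of $(|\alpha|-k)_+$ is $f_r(k)$.

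Let $t$ be the $r$th smallest entry of $c$, so that $\lceil k/r\rceil\leq t\leq k$. The $r-1$ smallest entries have sum at least $k-t$, and all other entries are at least $t$. If exactly $h\geq1$ of the $\alpha_i$ are positive, it follows that
$$|\alpha|-k\leq(t-k)+(h-1)\big(k-(r-1)t\big).$$
If the right-hand side is positive, then $k>(r-1)t$. As $h\leq r+1$, it is then at most $(r-1)k-(r^2-r-1)t\leq f_r(k)$. For the reverse inequality, put $t=\lceil k/r\rceil$. Let $rt-k$ entries of $c$ equal $t-1$, and let the others equal $t$. This is a $k$-cover, and
$$|\alpha|-k\geq rk-|c|=(r-1)k-(r^2-r-1)t.$$
Proposition \ref{whisker} now gives the formula for $\reg(I^{(k)})$.

A vector in $\{0,1\}^X$ is a $1$-cover of $\mathcal H$ if and only if it has at most $r-1$ zeros. The fiber of $L$ at such a vector is $(z_i)$ if it vanishes on $C_i$, and is $P_Z$ if it vanishes on no $C_i$. Suppose that $(L^k)_c\neq0$. Then $|c|\geq k(|X|-r+1)$. So Lemma \ref{deal} writes $c$ as a sum of $k$ such $1$-covers, exactly $\alpha_i$ of which vanish on $C_i$. By \eqref{ord},
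$$z^\alpha P_Z^{k-|\alpha|}\subseteq(L^k)_c\subseteq(L^{(k)})_c=z^\alpha P_Z^{k-|\alpha|}.$$
Hence $(L^k)_c$ is $k$-linear, and $I^k$ is $kr^2$-linear by Proposition \ref{whisker}.
\end{proof}

These constructions together give the main theorem.

\begin{thm}\label{main}
For a function $f:\Z_{>0}\to\Z$, the following are equivalent.
\begin{itemize}
\item[(i)] There is a squarefree monomial ideal $I$ with $\reg(I^{(k)})=k\deg(I)+f(k)$ for all $k\geq1$.
\item[(ii)] There is such an ideal which, in addition, is generated in a single degree and is such that $I^k$ has a linear resolution for all $k\geq2$.
\item[(iii)] The function $f$ is nonnegative, and there are a rational number $\rho\geq0$ and an integer $q\geq1$ such that $f(k)-\rho k$ is eventually periodic and $f(k)\geq\rho k$ whenever $q$ divides $k$.
\end{itemize}
If $f$ is nonnegative and eventually periodic, then the ideal in {\rm(ii)} can be chosen so that $I^{(k)}$ is generated in degree $k\deg(I)$ for all $k\geq1$.
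\end{thm}

\begin{proof}
Clearly (ii) implies (i). Assume (i). By \eqref{power}, $f$ is nonnegative. Put $\rho=\delta(I)-\deg(I)$. By Proposition \ref{quasi}, $f(k)-\rho k$ is eventually periodic, and so $\rho\geq0$. Let $a$ be a vertex of $SP(I)$ with $|a|=\delta(I)$, and choose $q$ such that $qa$ is integral. No coordinate of a vertex can be lowered within $SP(I)$, because it can always be raised. So $x^{ka}\in G(I^{(k)})$ whenever $q\mid k$. For these $k$ we get $f(k)\geq\rho k$, which proves (iii).

Assume (iii). We prove (ii) by distinguishing two cases.

\medskip
{\bf Case 1.} Suppose that $\rho=0$. Then $f$ is eventually periodic. So it is a finite sum, with repetitions, of indicator functions of the set $\{1\}$ and of sets $\{m+ps\mid s\in\N\}$ with $m\geq2$ and $p\geq0$. The first is realized by the ideal $H$ of Lemma \ref{hex}, and the others by Proposition \ref{prog}. The product of these ideals, taken in disjoint sets of variables, satisfies (ii) and the last assertion of the theorem. For $f=0$, take $I=(x)$.

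\medskip
{\bf Case 2.} Suppose that $\rho>0$. Choose $b$ such that $f(k)\geq\rho k-b$ for all $k$. Choose a multiple $r\geq3$ of $q$ such that $n=\rho r$ is an integer and $n(r-2)\geq b$. If $r\mid k$, then $f_r(k)=k/r$, so that $nf_r(k)=\rho k\leq f(k)$. If $r\nmid k$, then $\lceil k/r\rceil\geq(k+1)/r$, which gives $f_r(k)\leq(k/r-r+2)_+$. Hence
$$nf_r(k)\leq(\rho k-b)_+\leq f(k).$$
Thus $f-nf_r$ is nonnegative. It is eventually periodic, because $f_r(k)-k/r$ is. Multiply the ideal which Case 1 provides for $f-nf_r$ by $n$ copies of the ideal in Proposition \ref{slope}, all in disjoint sets of variables. The product satisfies (ii).
\end{proof}

We call a set of positive integers eventually periodic if its indicator function is.

\begin{cor}\label{sets}
A set $\Lambda\subseteq\Z_{>0}$ equals $\{k\mid I^{(k)}\text{ has a linear resolution}\}$ for some squarefree monomial ideal $I$ if and only if it is eventually periodic.
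\end{cor}

\begin{proof}
For sufficiency, apply Theorem \ref{main} to the indicator function of the complement of $\Lambda$. For necessity, we may assume that $\Lambda$ is infinite. By Proposition \ref{blocks}, the least degree of an element of $I^{(k)}$ is then $k\deg(I)$ for every $k$. So $\Lambda$ is the set of zeros of $f(k)=\reg(I^{(k)})-k\deg(I)$. As it is infinite, $\rho=0$ in Theorem \ref{main}, and $f$ is eventually periodic.
\end{proof}

\begin{rem}
The monomials generating our ideals do not depend on $\K$. The ideals used for Corollary \ref{sets} have blocks of the forms $\{x,y_x\}$, $\{u_j,v_j\}$ and $\{u_j,v_j,w_j\}$. Thus Theorem \ref{cube} fails as soon as blocks of size three are allowed.
\end{rem}

\section{Depth functions of symbolic powers}\label{sec5}

We turn to the depth, or equivalently the projective dimension. For $m\geq2$, put
$$\Lambda(m)=\{k\mid(m-1)t<k\leq mt\text{ for some integer }t\geq1\}.$$
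This is the set of all $k$ such that $\lceil k/t\rceil=m$ for some $t$. It contains $m$ and all sufficiently large integers, but not $1$. Nguyen and Trung \cite{nt} found squarefree monomial ideals with $\depth(S/I^{(m)})<\depth(S/I^{(k)})$ for $k\notin\Lambda(m)$. We need to handle a union of such sets, with exact control of the depth at every exponent.

\begin{prop}\label{step}
Let $\Lambda=\Lambda(m_1)\cup\cdots\cup\Lambda(m_r)$, where $r\geq1$ and all $m_i\geq2$. There are a squarefree monomial ideal $I\subseteq S$ and an integer $n$ such that $\depth(S/I^{(k)})$ equals $n-1$ for $k\in\Lambda$, and equals $n$ for $k\notin\Lambda$.
\end{prop}

\begin{proof}
Let $X=X_1\sqcup\cdots\sqcup X_r\sqcup\{x_0,x_1,x_2\}$, where $|X_i|=2m_i-2$. Let $\mathcal H$ consist of all $m_i$-subsets of $X_i$, for all $i$. Let $\Sigma$ be the set of tuples $\sigma=(\sigma_1,\ldots,\sigma_r)$ in which $\sigma_i$ is an $(m_i-1)$-subset of $X_i$. Put $Z=\{z_\sigma,z'_\sigma\mid\sigma\in\Sigma\}$ and
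$$L=\bigcap_{E\in\mathcal H}P_E\cap\bigcap_{\sigma\in\Sigma}\bigcap_{i=1}^r\big(P_{\sigma_i}+(x_0,z_\sigma,z'_\sigma)\big).$$
Let $J=W(L)$ and $n=|X|+|\Sigma|$. The ring $S$ has $2n$ variables. Let $P$ be the prime generated by the $n$ variables $y_x$ and $z'_\sigma$, and put $I=J\cap P$.

\medskip
{\bf Step 1.} We show that $\depth(S/J^{(k)})\geq n-1$, with equality if and only if $k\in\Lambda$. The nonzero fibers of $L^{(k)}$ occur at the $k$-covers $c$ of $\mathcal H$, and they are
$$\prod_\sigma(z_\sigma,z'_\sigma)^{\alpha_\sigma},\qquad\text{where }\alpha_\sigma=\max_i\big(k-c_{x_0}-c(\sigma_i)\big)_+.$$
The projective dimension of this ideal is the number of positive $\alpha_\sigma$. By Proposition \ref{whisker}, $\pd(J^{(k)})\leq n$. Equality holds if and only if some $k$-cover has all entries less than $k$ and all $\alpha_\sigma$ positive. The last condition means that, for some $i$, every $(m_i-1)$-subset $C$ of $X_i$ satisfies $c_{x_0}+c(C)<k$.

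Given such $c$ and $i$, let $t$ be the $m_i$th smallest entry of $c$ on $X_i$. The $m_i$ smallest entries give $k\leq m_it$, and the $m_i-1$ largest give $(m_i-1)t<k$. So $k\in\Lambda$. Conversely, suppose that $(m_i-1)t<k\leq m_it$. Then $k\geq2$, and we may take $c$ equal to $t$ on $X_i$, to $k-1$ on the other sets $X_j$, and to $0$ at $x_0,x_1,x_2$. The Auslander--Buchsbaum formula completes this step.

\medskip
{\bf Step 2.} We pass from $J$ to $I$. Let $R$ be the polynomial ring in the $n$ variables outside $P$. As an $R$-module, $S/(J^{(k)}+P^k)$ is the direct sum of the modules $R/((J^{(k)}:\mu)\cap R)$, where $\mu=y^bz'^e$ runs over the monomials of degree less than $k$ in the variables of $P$. The primes $(x,y_x)$ force every monomial of $(J^{(k)}:\mu)\cap R$ to be divisible by $x^{k\one-b}$. On the other hand, $x^{k\one-b}\in L^{(k)}$, because $|b|<k$ and each prime defining $L$ contains two variables of $X$. Hence
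$$(J^{(k)}:\mu)\cap R=(x^{k\one-b}).$$
It follows that $S/(J^{(k)}+P^k)$ has depth $n-1$. Also, $S/P^k$ has depth $n$. The Mayer--Vietoris sequence, and the fact that $P$ is a minimal prime of $I$, now give
$$\min\{\depth(S/J^{(k)}),n\}\leq\depth(S/I^{(k)})\leq n.$$
By Step 1, this settles the case $k\notin\Lambda$, and gives the lower bound $n-1$ for $k\in\Lambda$.

Let $k\in\Lambda$. As $k\geq2$, the monomial $\nu=(y_{x_1}y_{x_2})^{k-1}$ lies in $P^k$. Since $L$ does not involve $x_1,x_2$, we have $J^{(k)}=M(x_1,y_{x_1})^k(x_2,y_{x_2})^k$ for an ideal $M$ in the other variables. Thus
$$I^{(k)}:\nu=J^{(k)}:\nu=M(x_1,y_{x_1})(x_2,y_{x_2}),$$
and this ideal has the same projective dimension as $J^{(k)}$. By \eqref{hoch} and Step 1, $\depth(S/I^{(k)})\leq n-1$.
\end{proof}

\begin{thm}\label{depth}
For a function $\varphi:\Z_{>0}\to\Z$, the following are equivalent.
\begin{itemize}
\item[(i)] There is a squarefree monomial ideal $I$ in a polynomial ring $S$ such that $\depth(S/I^{(k)})-\varphi(k)$ does not depend on $k$.
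\item[(ii)] The function $\varphi$ is bounded, and $\varphi(\lceil k/t\rceil)\geq\varphi(k)$ for all $k,t\geq1$.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{dag}, (i) implies (ii). Assume (ii). Taking $t=k$ shows that $\varphi(1)$ is the maximum of $\varphi$. For $j\geq1$, put $\Lambda_j=\{k\mid\varphi(k)\leq\varphi(1)-j\}$. Only finitely many of these sets are nonempty, and $\varphi(1)-\varphi$ is the sum of their indicator functions. If $m\in\Lambda_j$, then $m\geq2$ and $\Lambda(m)\subseteq\Lambda_j$. Since $\Lambda(m)$ is cofinite and contains $m$, each nonempty $\Lambda_j$ is a finite union of sets $\Lambda(m)$. Let $I$ be the product, in disjoint sets of variables, of the ideals which Proposition \ref{step} provides for the nonempty $\Lambda_j$. If there are none, let $I=(x)$. Projective dimension is additive on such products, so (i) holds.
\end{proof}

\begin{rem}\label{const}
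The additive constant in Theorem \ref{depth} is needed even for positive functions. Suppose that $\depth(S/I)=2$. The shifts in the minimal resolution of $I$ are at most $\dim S$, so $I$ has a generator $x^c$ of degree at most three. Then $1\leq c(E)\leq3$ for every minimal prime $P_E$ of $I$. Consequently,
$$\sqrt{I^{(m)}:x^a}=\bigcap_{a(E)<m}P_E=\sqrt{I^{(3m+1)}:x^{3a+c}}$$
for all $a$ and $m$. By \eqref{hoch}, $\depth(S/I^{(3m+1)})\leq\depth(S/I^{(m)})$. The function which equals $1$ on $\Lambda(5)$ and $2$ elsewhere satisfies (ii), but violates this inequality, because $16\notin\Lambda(5)$.
\end{rem}

\section{Regularity and generating degrees in height three}\label{sec6}

Theorem \ref{main} does not say whether $\reg(I^{(k)})$ itself can decrease, since $\deg(I)$ is large in its proof. By \cite[Theorem 4.1]{s}, this never happens for unmixed squarefree monomial ideals of height two. We close by showing that it does happen in height three.

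\begin{thm}\label{three}
Let $n\geq4$. With indices ranging over $\{1,\ldots,n\}$, put
$$I=\bigcap_i(x_i,y_i,y_i')\cap\bigcap_{i<j}(x_i,x_j,z_{ij})\cap\bigcap_{i<j<l}(x_i,x_j,x_l).$$
Then, for every $k\geq1$ and $t=\lceil k/3\rceil$,
$$\reg(I^{(k)})=\deg(I^{(k)})=nk+t+(n-2)(k-t)+\binom{n-2}{2}(k-2t)_+.$$
In particular, for every $s\geq1$,
$$\reg(I^{(3s)})-\reg(I^{(3s+1)})=\binom{n-2}{2}-n-1,$$
which is positive for $n\geq7$.
\end{thm}

\begin{proof}
As in the proof of Proposition \ref{whisker}, we have
$$I^{(k)}=\sum_cx^c\mu_c\prod_i(y_i,y_i')^{k-c_i},\qquad\text{where }\mu_c=\prod_{i<j}z_{ij}^{(k-c_i-c_j)_+}.$$
Here $c$ ranges over the vectors in $\{0,\ldots,k\}^n$ in which any three entries have sum at least $k$. For each $i$, apply Lemma \ref{shift} first with $U=\{x_i,y_i\}$ and $w=y_i'$, and then to the resulting ideal $M'$ with $U=\{x_i\}$ and $w=y_i$. This yields
$$\reg(I^{(k)})=nk+\max_c\deg(\mu_c)=\deg(I^{(k)}).$$

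We may assume that $c_1\leq\cdots\leq c_n$. Put $\tau=c_3$, so that $t\leq\tau\leq k$ and $c_1+c_2\geq k-\tau$. The exponent of $z_{12}$ in $\mu_c$ is at most $\tau$. For $j\geq3$, the exponents of $z_{1j}$ and $z_{2j}$ have sum at most
$$(k-\tau-c_1)_++(k-\tau-c_2)_+\leq k-\tau.$$
Every other exponent is at most $(k-2\tau)_+$. Therefore,
$$\deg(\mu_c)\leq\tau+(n-2)(k-\tau)+\binom{n-2}{2}(k-2\tau)_+.$$
The right-hand side is nonincreasing in $\tau$. Its value at $\tau=t$ is attained by taking $c_3=\cdots=c_n=t$ and $c_1,c_2\leq t$ with $c_1+c_2=k-t$. This proves the first formula, and the second follows by substitution.
\end{proof}

\end{document}
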